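\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of conformal eigenvalue bounds]{A short proof of the conformal upper bounds for the eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the upper bounds of Colbois and Provenzano for the variational Neumann eigenvalues of the $p$-Laplacian in a conformal class, $1<p\leq n$. For $p=2$ these are the inequalities of Korevaar and Hassannezhad. The test functions are written explicitly in terms of one greedy sequence of balls, and only the sum of their energies is estimated. No decomposition by annuli is needed. The same functions give the bounds for a fixed metric and all $p>1$.
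\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Omega$ be a relatively compact domain with smooth boundary in a connected Riemannian manifold $(M,g)$ of dimension $n\geq2$. For $p>1$, the Neumann problem for the $p$-Laplacian on $\Omega$ reads
\begin{equation}\label{pLap}
\begin{cases}
-{\rm div}(|\nabla u|^{p-2}\nabla u)=\mu|u|^{p-2}u & \text{in }\Omega,\\
\partial_\nu u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. We allow $\Omega=M$ when $M$ is closed, and the boundary condition is then void. Ljusternik--Schnirelman theory produces a sequence $0=\mu^g_{1,p}<\mu^g_{2,p}\leq\cdots$ of \emph{variational eigenvalues} of \eqref{pLap}, see \cite{le} and \eqref{minmax} below. For $p=2$ this is the usual spectrum.

Upper bounds with the growth predicted by Weyl's law have a long history for $p=2$. For a fixed metric they are due to Buser \cite{buser} on closed manifolds, to Kr\"oger \cite{kroger} on Euclidean domains, and to Colbois and Maerten \cite{CM} on domains in manifolds with Ricci curvature bounded below. Korevaar \cite{korevaar} found bounds which are uniform in a conformal class. His method was developed by Grigor'yan and Yau \cite{GY}, and then by Grigor'yan, Netrusov and Yau \cite{GNY}, who based it on a decomposition of a metric measure space by annuli. Hassannezhad \cite{H} combined the constructions of \cite{GNY} and \cite{CM}, and so confined the dependence on the conformal class to an additive term.

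Colbois and Provenzano \cite{CP} extended these results to the $p$-Laplacian. The purpose of this note is to give a simpler proof of their main theorem, which we now state. We write $|\cdot|_g$ for the volume and $[g]$ for the conformal class of a metric $g$.

\begin{thm}[\cite{CP}]\label{main}
Let $n\geq 2$ and $1<p\leq n$. There are constants $A_{p,n},B_{p,n}>0$, depending only on $p$ and $n$, with the following property. If $(M,g_0)$ is a complete $n$-dimensional manifold with ${\rm Ric}_{g_0}\geq-(n-1)\kappa^2$, $\kappa\geq0$, and $\Omega\subseteq M$ is a bounded domain with smooth boundary, then
\begin{equation}\label{main_ineq}
\mu_{k,p}^g|\Omega|_g^{\frac pn}\leq A_{p,n}\kappa^p|\Omega|_{g_0}^{\frac pn}+B_{p,n}k^{\frac pn}
\end{equation}
for every $g\in[g_0]$ and every $k\geq1$.
\end{thm}

The min-conformal volume $V([g])$ of a closed manifold, introduced in \cite{H}, is the infimum of $|M|_{g_0}$ over all $g_0\in[g]$ with ${\rm Ric}_{g_0}\geq-(n-1)$. Taking $\Omega=M$ and $\kappa=1$ in \eqref{main_ineq} and minimizing over $g_0$, one obtains the following.

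\begin{cor}[\cite{CP}]\label{cor}
If $(M,g)$ is closed and $1<p\leq n$, then for every $k\geq 1$
\[
\mu_{k,p}^g|M|_g^{\frac pn}\leq A_{p,n}V([g])^{\frac pn}+B_{p,n}k^{\frac pn}.
\]
\end{cor}

For $p>n$ there is no such conformal bound \cite{matei}. The restriction on $p$ disappears when the metric is fixed, and our argument covers this second result of \cite{CP} as well.

\begin{thm}[\cite{CP}]\label{main_2}
Let $(M,g_0)$, $\kappa$ and $\Omega$ be as in Theorem \ref{main}, and let $g=g_0$. For every $p>1$ and every $k\geq1$,
\begin{equation}\label{main_ineq_2}
\mu_{k,p}^g\leq A_{p,n}\kappa^p+B_{p,n}\left(\frac{k}{|\Omega|_g}\right)^{\frac pn},
\end{equation}
where $A_{p,n},B_{p,n}>0$ depend only on $p$ and $n$.
\end{thm}

The proof of Theorem \ref{main} in \cite{CP}, like the one for $p=2$ in \cite{H}, rests on three decomposition results: the annuli theorem of \cite{GNY}, a version of the construction of \cite{CM}, and a theorem which merges the two. The outcome is one of two kinds of families of sets, and each kind has its own test functions. Annuli are used because each of them carries a cut-off function of bounded $n$-energy. The difficult part is to find $k$ well separated annuli of large measure.

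We use none of these results. We repeatedly choose a smallest ball containing a prescribed amount of the remaining volume, and delete the concentric ball of triple radius. The radii are capped at $1/\kappa$. The resulting pieces are balls with holes. A single piece may have many holes, so we do not try to bound the energy of its cut-off function. The \emph{sum} of the $n$-energies, however, is easy to bound, because each ball contributes to it only once, no matter how many pieces it perforates. A bound on the sum is all that the min-max principle requires. Apart from elementary facts, the only external inputs are the Bishop--Gromov and Borsuk--Ulam theorems.

Several ingredients have been used before. Choosing balls of maximal measure, and controlling their enlargements by a covering number, is the idea of \cite{CM}. The closest construction known to us is in Wang's work on the volume spectrum \cite[Sections 3 and 5]{wang}. There, balls of a \emph{fixed} radius and of maximal remaining volume are enlarged and deleted in turn, and the total area of the cuts is estimated by H\"older's inequality; the regions where the volume concentrates are treated by a separate recursive bisection. Smallest balls of prescribed mass are familiar in computational geometry, from separator theorems \cite{HP} and, in iterated form, from quorum clustering \cite{quorum}. The passage from the $p$-energy to the conformally invariant $n$-energy is standard, and is done as in \cite{korevaar,H,CP}. What we add is the observation that the greedy choice with variable radius, together with the functions \eqref{uj} and the bound on their total energy, replaces all three decomposition results.

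Section \ref{pre} contains the definitions and two standard lemmas. The balls and the test functions are constructed in Section \ref{dec}, and both theorems are proved in Section \ref{bounds}.

\section{Preliminaries and notation}\label{pre}

From now on $(M,g_0)$, $\Omega$ and $g\in[g_0]$ are as in Theorem \ref{main}, and $p>1$. We may and do assume that $\kappa>0$. Indeed, if the curvature hypothesis holds with $\kappa=0$ then it holds with every $\kappa>0$, and we can let $\kappa\to0$ in \eqref{main_ineq} and \eqref{main_ineq_2}.

The distance $d$, the open balls $B(x,r)$ and Lipschitz constants always refer to $g_0$. If $B=B(x,r)$, then $3B:=B(x,3r)$. Since $\overline\Omega$ is compact, Lipschitz functions on $M$ restrict to elements of $W^{1,p}(\Omega)$. We recall that the gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree \cite[Lemma 7.7]{GT}.

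As in \cite{CP}, the variational eigenvalues are
\begin{equation}\label{minmax}
\mu_{k,p}^g:=\inf_{F\in\Gamma_k}\sup_{u\in F}\mathcal R_p(u),\qquad
\mathcal R_p(u):=\frac{\int_\Omega|\nabla_gu|^p\,dv_g}{\int_\Omega|u|^p\,dv_g}.
\end{equation}
Here $\Gamma_k$ consists of the symmetric sets $F\subset W^{1,p}(\Omega)\setminus\{0\}$ which meet $\{\|u\|_{L^p(\Omega)}=1\}$ in a compact set and have Krasnoselskii genus at least $k$. The last condition means that there is no odd continuous map $F\to\mathbb R^{l}\setminus\{0\}$ with $l<k$.

\begin{lem}\label{disjoint}
Let $u_1,\dots,u_k$ be Lipschitz functions, none identically zero on $\Omega$, with $u_iu_j=0$ for $i\neq j$. Then $\mu_{k,p}^g\leq\max_j\mathcal R_p(u_j)$.
\end{lem}

\begin{proof}
Let $w=\sum_j\alpha_ju_j$ with $\alpha_j\in\mathbb R$. Since $\nabla_gu_j=0$ a.e.\ on $\{u_j=0\}$,
\begin{equation}\label{split}
|w|^p=\sum_j|\alpha_j|^p|u_j|^p,\qquad|\nabla_gw|^p=\sum_j|\alpha_j|^p|\nabla_gu_j|^p\quad\text{a.e.}
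\end{equation}
Hence the $u_j$ span a $k$-dimensional subspace of $W^{1,p}(\Omega)$ on which $\mathcal R_p\leq\max_j\mathcal R_p(u_j)$. Its $L^p$-unit sphere is compact and symmetric, and has genus $k$ by the Borsuk--Ulam theorem.
\end{proof}

Let $\omega_n$ be the volume of the Euclidean unit ball, and set
\[
C:=3^ne^{3(n-1)}\omega_n,\qquad N:=14^ne^{7(n-1)}.
\]
The curvature hypothesis enters only through the next lemma.

\begin{lem}\label{BG}
If $0<r\leq1/\kappa$, then $|B(x,3r)|_{g_0}\leq Cr^n$, and $B(x,3r)$ can be covered by at most $N$ balls of radius $r$.
\end{lem}

\begin{proof}
Let $v(s):=n\omega_n\int_0^s(\kappa^{-1}\sinh\kappa t)^{n-1}dt$, so that $\omega_ns^n\leq v(s)\leq\omega_ns^ne^{(n-1)\kappa s}$. The Bishop--Gromov theorem \cite[Section III.4]{chavel} states that, for every $y\in M$, the ratio $|B(y,s)|_{g_0}/v(s)$ is at most $1$ and is non-increasing in $s$. This gives the first claim.

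Let $y_1,\dots,y_l\in B(x,3r)$ have mutual distances at least $r$. The balls $B(y_i,r/2)$ are disjoint and lie in $B(x,4r)$. Since $B(x,4r)\subset B(y_i,7r)$, each of them fills at least a fraction $v(r/2)/v(7r)\geq1/N$ of the $g_0$-volume of $B(x,4r)$. Thus $l\leq N$. When $l$ is maximal, the balls $B(y_i,r)$ cover $B(x,3r)$.
\end{proof}

\section{Decomposition of a domain by balls with holes}\label{dec}

To a sequence of balls $B_j=B(x_j,r_j)$, $j=1,\dots,\ell$, we associate the pairwise disjoint sets
\[
A_j:=(\Omega\cap B_j)\setminus\bigcup_{i<j}3B_i .
\]
We first choose the balls, and then construct the test functions.

\begin{lem}\label{balls}
For every $m>0$ there is a finite sequence of balls, with radii $0<r_j\leq1/\kappa$, such that
\begin{enumerate}[i)]
\item $0<|A_j|_g\leq m$ for all $j$, and $|A_j|_g=m$ whenever $r_j<1/\kappa$;
\item $\sum_j|A_j|_g\geq|\Omega|_g/N$.
\end{enumerate}
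\end{lem}

\begin{proof}
Suppose that $B_1,\dots,B_{j-1}$ have been chosen, and let $E_j:=\Omega\setminus\bigcup_{i<j}3B_i$, so that $E_1=\Omega$. If $|E_j|_g=0$ we stop. Otherwise, consider
\[
Q(r):=\max_{x\in M}|E_j\cap B(x,r)|_g,\qquad0\leq r\leq1/\kappa .
\]
Distance spheres have measure zero, as they lie in images of Euclidean spheres under the exponential map. Hence $|E_j\cap B(x,r)|_g$ is continuous in $(x,r)\in M\times[0,1/\kappa]$, and it vanishes for $x$ outside a fixed compact set. So the maximum is attained and $Q$ is continuous. Clearly $Q(0)=0$, and $Q(r)>0$ for $r>0$.

If $Q(1/\kappa)\leq m$, we put $r_j:=1/\kappa$. If not, we take the smallest $r_j$ with $Q(r_j)=m$. Let $B_j$ be a ball of radius $r_j$ which realizes $Q(r_j)$. Then $|A_j|_g=Q(r_j)$, so i) holds. Moreover, the covering in Lemma \ref{BG} gives
\begin{equation}\label{loss}
|E_j\cap3B_j|_g\leq NQ(r_j)=N|A_j|_g .
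\end{equation}

The process stops. Indeed, by i), at most $|\Omega|_g/m$ indices have $r_j<1/\kappa$. If $r_i=1/\kappa$, then $A_i\subset B_i$ is at distance at least $2/\kappa$ from all later $A_j$; since $\overline\Omega$ is compact, there are only finitely many such indices as well. At the end, the sets $E_j\cap3B_j$ cover $\Omega$ up to a null set, and ii) follows by summing \eqref{loss}.
\end{proof}

\begin{lem}\label{functions}
For any finite sequence of balls there are Lipschitz functions $u_1,\dots,u_\ell$ on $M$ such that $u_j=1$ on $A_j$, $u_iu_j=0$ for $i\neq j$, and $u:=\sum_ju_j$ satisfies
\begin{equation}\label{grad}
|\nabla_{g_0}u|\leq\max_{1\leq i\leq\ell}\frac{\mathbf 1_{3B_i}}{r_i}\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
The function $t_i:=d(x_i,\cdot)/r_i-2$ is $(1/r_i)$-Lipschitz, and we have $B_i=\{t_i<-1\}$ and $3B_i=\{t_i<1\}$. Define
\begin{equation}\label{uj}
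u_j:=\max\big\{0,\ \min\{1,\,t_1,\dots,t_{j-1},\,-t_j\}\big\}.
\end{equation}
Then $u_j=1$ on $A_j$. If $i<j$, then $u_i>0$ requires $t_i<0$, while $u_j>0$ requires $t_i>0$. Hence $u_iu_j=0$.

Consequently, at each point either $u\in\{0,1\}$, or $u=|t_i|<1$ for some $i$. Thus $M$ is covered by $\{u=0\}$, $\{u=1\}$ and the sets $\{u=|t_i|\}\cap3B_i$, $1\leq i\leq\ell$. We have $\nabla_{g_0}u=0$ a.e.\ on the first two sets, and $|\nabla_{g_0}u|\leq1/r_i$ a.e.\ on $\{u=|t_i|\}$. This proves \eqref{grad}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main_2}}\label{bounds}

Fix $k\geq1$. We take the balls given by Lemma \ref{balls} with
\[
m:=\frac{|\Omega|_g}{2Nk},
\]
and the corresponding functions $u_j$ and $u$ of Lemma \ref{functions}. Let $S:=\{j:r_j<1/\kappa\}$. We prove both theorems with the constants
\[
A_{p,n}=2N,\qquad B_{p,n}=2N(2NC)^{\frac pn}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
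{\bf Step 1 (reduction to the total energy).} This step is valid for all $p>1$. By Lemma \ref{disjoint}, fewer than $k$ indices $j$ satisfy $\mathcal R_p(u_j)<\mu_{k,p}^g$. The corresponding sets $A_j$ have total volume at most $km=|\Omega|_g/(2N)$. By Lemma \ref{balls} ii), the remaining sets $A_j$ have total volume at least $|\Omega|_g/(2N)$, and for each of them
\[
\mu_{k,p}^g|A_j|_g\leq\mu_{k,p}^g\int_\Omega|u_j|^p\,dv_g\leq\int_\Omega|\nabla_gu_j|^p\,dv_g .
\]
Summing these inequalities and using \eqref{split}, we obtain
\begin{equation}\label{total}
\mu_{k,p}^g\leq\frac{2N}{|\Omega|_g}\int_\Omega|\nabla_gu|^p\,dv_g .
\end{equation}

\noindent{\bf Step 2 (estimate of the total energy).} The sets $A_j$ with $j\in S$ are disjoint and have volume $m$, so $S$ has at most $2Nk$ elements. All other balls have radius $1/\kappa$. The conformal invariance of the $n$-energy, \eqref{grad} and Lemma \ref{BG} therefore give
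\begin{align*}
\int_\Omega|\nabla_gu|^n\,dv_g=\int_\Omega|\nabla_{g_0}u|^n\,dv_{g_0}
&\leq\kappa^n|\Omega|_{g_0}+\sum_{j\in S}\frac{|3B_j|_{g_0}}{r_j^n}\\
&\leq\kappa^n|\Omega|_{g_0}+2NCk .
\end{align*}
Since $p\leq n$, H\"older's inequality turns \eqref{total} into
\[
\mu_{k,p}^g|\Omega|_g^{\frac pn}\leq2N\left(\int_\Omega|\nabla_gu|^n\,dv_g\right)^{\frac pn}\leq2N\big(\kappa^n|\Omega|_{g_0}+2NCk\big)^{\frac pn}.
\]
As $(a+b)^{p/n}\leq a^{p/n}+b^{p/n}$ for $a,b\geq0$, this proves \eqref{main_ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_2}]
Now $g=g_0$. For $j\in S$, Lemma \ref{BG} gives $m=|A_j|_g\leq Cr_j^n$. Hence, by \eqref{grad},
\[
|\nabla_gu|^p\leq\kappa^p+\left(\frac Cm\right)^{\frac pn}=\kappa^p+\left(\frac{2NCk}{|\Omega|_g}\right)^{\frac pn}\quad\text{a.e.}
\]
Inserting this in \eqref{total} yields \eqref{main_ineq_2}.
\end{proof}

\begin{rem}
Neither the smoothness of $\partial\Omega$ nor the connectedness of $\Omega$ was used. Both theorems therefore hold, with the same constants, for the min-max values \eqref{minmax} of any non-empty bounded open subset of $(M,g_0)$.
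\end{rem}

\end{document}
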